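\documentclass{amsart}
\title{Generalized Tambara-Yamagami categories via two-colored cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,enumerate}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{conv*}{Convention}
\newtheorem{exmp}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ups}{\upsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\epsilon}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\at}[1]{(\mathsf{#1})}

\begin{document}

\begin{abstract}
  Liptrap classified the fusion categories on a $\Z_2$-graded fusion
  rule whose even part is a group.  We reprove his theorem, for any
  group and any field, by reducing the pentagon axiom to one linear
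  equation on cochains and solving that equation with cup products.
\end{abstract}

\maketitle

\section*{Introduction}
A \emph{feudal} fusion rule is a $\Z_2$-graded fusion rule whose even
part is a group.  Tambara and Yamagami~\cite{TY} found all associators
when there is one odd element.  Liptrap~\cite{L} treated the general
case: associators, or \emph{fusion systems}, form a category equivalent
to that of certain triples $(\chi,\ups,\tau)$ called
\emph{\"uberderivations}.  His proof splits the pentagon axiom into
sixteen families of equations and the gauge axiom into eight.  It solves
some of them and leaves the reader to check the solution against the
rest.

We give a complete proof (Theorem~\ref{thm-main}) which needs neither
list.  Two odd elements fuse to a coset of a finite group $A$.  We regard
a fusion system $f$ as a function of four-letter words in a two-colored
alphabet.  Apart from a nondegeneracy condition, the pentagon axiom then
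says that the coboundary $\delta f$ is $1/\abs{A}$ on words whose colors
alternate and $1$ on all others (Proposition~\ref{prop-linear}).  To
solve this equation we sort each word by color, keeping track of a sign,
and correct for the choice of which color comes first.  The Leibniz rule
verifies the equation for all color patterns at once
(Lemma~\ref{lem-exist}).  We also supply a factor that is missing from
the definition of the equivalence in~\cite{L}.  It is trivial in the
gauge used there, but cannot be omitted in general
(Example~\ref{exmp-Z4}).

Fixing a gauge, and reading nondegeneracy off the pentagon for four odd
elements, are ideas of \cite{TY} and \cite{L}.  Viewing associators as
functions of labeled tetrahedra is standard \cite{DW,TV,Y}, as are
homogeneous cochains, shuffle signs, and the periodic resolution of
$\Z_2$ on which our correction terms are modeled~\cite{B}.  For another
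route, through Brauer-Picard groupoids, see Etingof, Nikshych, and
Ostrik~\cite{ENO} and Vainerman and Vallin~\cite{VV}; it assumes a finite
fusion rule and an algebraically closed field of characteristic $0$.  For
a case-by-case check of the pentagon in one family, see Galindo, Lentner,
and M\"oller~\cite{GLM}.  None of these classification results is used
below.

\section{Feudal fusion rules}

\begin{defn}
  A \emph{fusion rule} is a set $L$ in which any two elements $x,y$ have
  a product $xy$, a finite multiset of elements of $L$.  The product,
  extended additively, must be associative with a unit $1 \in L$.  Each
  $x$ must have a \emph{dual} $\bar{x}$ such that $1$ occurs once in
  each of $xy$ and $yx$ if $y = \bar{x}$, and in neither otherwise.

  A \emph{feudal} fusion rule comes with a $\Z_2$-grading $L = S \sqcup
  M$ whose even part $S$ is a group and whose odd part $M$ is nonempty.
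  As in \cite{L}, even elements are \emph{serfs} and odd elements are
  \emph{lords}.
\end{defn}

\begin{conv*}
  We fix a feudal fusion rule $L$, possibly infinite.  Throughout,
  $g,h,k$ are serfs and $m,l$ are lords.
\end{conv*}

\begin{lem}[Liptrap \cite{L}]\label{lem-A}
  Fusion gives commuting transitive left and right actions of $S$ on
  $M$, with $\overline{gmh} = \bar{h}\bar{m}\bar{g}$.  All stabilizers
  of both actions equal one finite normal subgroup $A$.  The product
  $ml$ has no multiplicities and is the coset of $A$ given by
  \begin{equation}\label{eq-coset}
    g \in ml \iff l = \bar{m}g \iff m = g\bar{l}.
  \end{equation}
\end{lem}

\begin{proof}
  No product is empty, since $x \in x(y\bar{y}) = (xy)\bar{y}$.  Hence
  $\bar{g}(gm) = m = (mg)\bar{g}$ forces $gm$ and $mg$ to be single
  elements, and we have two commuting actions.  The formula for duals
  holds because $1 \in (gmh)(\bar{h}\bar{m}\bar{g})$.  The multiplicity
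  of $g$ in $ml$ is that of $1$ in $(\bar{g}m)l$, so it is at most one
  and \eqref{eq-coset} holds.  As $ml$ is nonempty, both actions are
  transitive.  The lords $m$ and $mh$ have the same left stabilizer, so
  all left stabilizers equal the kernel $A$ of the left action.  By
  duality so do all right stabilizers.  Finally, \eqref{eq-coset} shows
  that the finite set $ml$ is a coset of $A$.
\end{proof}

\begin{defn}
  The \emph{letters} are the elements of two copies of $S$: the
  \emph{white} letters ${\circ}g$ and the \emph{black} letters
  ${\bullet}g$.  Serfs act on letters by right multiplication.  Fix a
  lord $m_0$, and give each ordered pair of letters a \emph{label} in
  $L$:
  \[
  \ell({\circ}g,{\circ}h) = \ell({\bullet}g,{\bullet}h) = \bar{g}h, \qquad
  \ell({\circ}g,{\bullet}h) = \bar{g}m_0h, \qquad
  \ell({\bullet}g,{\circ}h) = \bar{g}\bar{m}_0h.
  \]
  A \emph{word} is a sequence $t_0 \cdots t_n$ of letters, and its
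  labels are the $\ell(t_i,t_j)$ with $i<j$.  It is \emph{alternating}
  if any two neighboring letters differ in color.
\end{defn}

\begin{conv*}
  In any one formula, $\w{a},\w{b},\w{c},\w{d}$ are letters of one color
  and $\w{X},\w{Y},\w{Z}$ are letters of the other.  For words of
  unspecified colors we write only the indices, so $\w{013}$ means
  $t_0t_1t_3$.
\end{conv*}

The label $\ell(t,t')$ is $1$ only when $t = t'$, and its dual is
$\ell(t',t)$.  For fixed $t$ it takes every value in $L$.  Multiplying a
letter by an element of $A$ does not change its labels with letters of
the other color.

\begin{defn}
  An \emph{$n$-simplex} is a family $(x_{ij})_{0 \le i<j \le n}$ of
  elements of $L$ with $x_{ij'} \in x_{ij}x_{jj'}$ whenever $i<j<j'$.
  Restricting to a subset of the indices gives a \emph{face}.
\end{defn}

Since $1$ lies in $m_0\bar{m}_0$ and in $\bar{m}_0m_0$, the labels of a
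word form a simplex.  We say the word \emph{spells} it.

\begin{lem}\label{lem-spell}
  A word spelling a face of a simplex extends to a word spelling the
  simplex.  In particular, every simplex is spelled by some word.
\end{lem}

\begin{proof}
  If $r \in xy$ and one of $x,y,r$ is a serf, then by Lemma~\ref{lem-A}
  that serf and either of the other two determine the third.  Now add
  the missing indices one at a time.  Given a new index $n$, pick an old
  index $i$, joined to $n$ by a serf if possible, and choose $t_n$ so
  that the edge $\{i,n\}$ gets the correct label.  For any other old
  index $j$, one of the edges $\{i,n\}$, $\{i,j\}$ carries a serf: if
  $\{i,n\}$ carries a lord, so does $\{j,n\}$, and we use the grading.
  These two edges therefore determine the label of $\{j,n\}$, which must
  be correct as well.
\end{proof}

\section{Fusion systems}

\begin{conv*}
  We fix an arbitrary field $\F$.
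\end{conv*}

The next two definitions are those of \cite{L}.  They put Yamagami's
description~\cite{Y} of fusion categories into coordinates.

\begin{defn}
  Call $(x,y,z,u,r,v) \in L^6$ \emph{admissible} if $u \in xy$, $v \in
  yz$, $r \in uz$, and $r \in xv$.  A \emph{fusion system} is a family
  of scalars $f^{xyz}_{urv} \in \F$, zero on inadmissible sextuples,
  with the following properties.
  \begin{description}
  \item[Invertibility] For fixed $x,y,z,r$, the admissible
    $f^{xyz}_{urv}$ form an invertible matrix $F^{xyz}_r$, with rows
    indexed by $v$ and columns by $u$.
  \item[Pentagon] $f^{wxq}_{prv} f^{pyz}_{urq} = \sum_{s \in L}
    f^{xyz}_{svq} f^{wsz}_{urv} f^{wxy}_{pus}$ for all values of the
    other nine indices.
  \item[Triangle] Every admissible $f^{x1z}_{urv}$ is $1$.
  \item[Rigidity] $f^{x\bar{x}x}_{1x1} =
    ((F^{\bar{x}x\bar{x}}_{\bar{x}})^{-1})_{11} \neq 0$ for all $x$.
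  \end{description}
\end{defn}

\begin{defn}
  A \emph{gauge transformation} $f \to \tilde{f}$ of fusion systems
  consists of scalars $\xi^{xy}_r \in \F^\times$, one for each $r \in
  xy$, with $\xi^{1r}_r = \xi^{r1}_r = 1$ and, on admissible sextuples,
  \[ f^{xyz}_{urv}\, \xi^{yz}_v \xi^{xv}_r = \xi^{xy}_u \xi^{uz}_r\,
  \tilde{f}^{xyz}_{urv}. \]
\end{defn}

\begin{defn}
  Let $c$ be a function from words of $n+1$ letters to an abelian group.
  Its \emph{coboundary} is
  \[ \delta c(t_0 \cdots t_{n+1}) = \prod_i c(t_0 \cdots \widehat{t_i}
  \cdots t_{n+1})^{(-1)^i}, \]
  so that $\delta\delta c$ is trivial.  It is \emph{normalized} if it is
  trivial on each word with two equal neighbors.  An \emph{$n$-cochain}
  is such a function which takes values in $\F^\times$ and depends only
  on the labels of the word.
\end{defn}

By Lemma~\ref{lem-spell}, a function on simplices is the same as a
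function on words that depends only on labels.  Admissible sextuples are
$3$-simplices, so we write
\[
f\at{0123} = f^{\ell\at{01},\ell\at{12},\ell\at{23}}_{\ell\at{02},\ell\at{03},\ell\at{13}},
\qquad
\xi\at{012} = \xi^{\ell\at{01},\ell\at{12}}_{\ell\at{02}}.
\]
A gauge transformation $f \to \tilde{f}$ is then a normalized $2$-cochain
$\xi$ with $\tilde{f} = f\,\delta\xi$.

\begin{lem}\label{lem-pent}
  Let $f$ be a family of scalars, zero on inadmissible sextuples.  The
  pentagon axiom holds iff
  \begin{equation}\label{eq-P1}
    f\at{0124}\, f\at{0234} = f\at{1234}\, f\at{0134}\, f\at{0123}
  \end{equation}
  for every nonalternating word $\w{01234}$, and
  \begin{equation}\label{eq-P2}
    [\w{a'} = \w{a}]\, f\at{aXbc}\, f\at{abYc} = \sum_{\w{X'} \in \w{X}A}
    f\at{X'bYc}\, f\at{a'X'Yc}\, f\at{aX'bY}
  \end{equation}
  for every word $\w{aXbYc}$ and every $\w{a'} \in \w{a}A$.  Here the
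  bracket is $1$ if the equality holds and $0$ otherwise.
\end{lem}

\begin{proof}
  Both sides of the axiom vanish unless $p \in wx$, $u \in py$, $r \in
  uz$ and $q \in yz$, $v \in xq$, $r \in wv$.  Assume these relations.
  If also $r \in pq$, the two sextuples on the left are $3$-simplices
  sharing the face $(p,q,r)$.  By Lemma~\ref{lem-spell} they are spelled
  by the subwords $\w{0124}$ and $\w{0234}$ of one word $\w{01234}$.

  Suppose one of $w,x,y,z$ is a serf.  Then $wx = p$ or $yz = q$, so $r
  \in w(xq) = pq$ or $r \in (py)z = pq$.  The word $\w{01234}$ thus
  exists, and it is not alternating.  The conditions $u \in ws$, $s \in
  xy$, $v \in sz$ determine $s$, so only $s = \ell\at{13}$ contributes.
  This is \eqref{eq-P1}.

  Suppose $w,x,y,z$ are lords.  Then $r \in wv = (wx)q = Apq$.  Take the
  word $\w{aXbYc}$ obtained with $pq$ in place of $r$.  Then $r =
  \ell\at{a'c}$ for a unique $\w{a'} \in \w{a}A$, and the left side is
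  zero unless $\w{a'} = \w{a}$.  As $\w{X'}$ runs over $\w{X}A$, the
  label $s = \ell\at{X'Y}$ runs over $xy$.  This is \eqref{eq-P2}.
  Conversely, reading off labels turns each equation \eqref{eq-P1} or
  \eqref{eq-P2} into an instance of the axiom.
\end{proof}

\begin{prop}\label{prop-linear}
  A family $f$ of scalars, zero on inadmissible sextuples, is a fusion
  system iff
  \begin{enumerate}[{\normalfont (i)}]
  \item $f$ is a normalized $3$-cochain;
  \item $\delta f = 1$ on nonalternating words and $\abs{A}\,\delta f =
    1$ on alternating words;
  \item $\sum_{h \in A} f^{gmh}_{mmm} = 0$ for all $m \in M$ and $g \in
    A \setminus \{1\}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Lemma~\ref{lem-A}, a nonempty matrix $F^{xyz}_r$ is $1 \times 1$ if
  one of $x,y,z$ is a serf.  Otherwise it is indexed by the cosets $yz$
  and $xy$.

  \emph{A fusion system satisfies} (i).  By invertibility, $f$ is
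  nonzero on nonalternating words.  Equation~\eqref{eq-P1} for
  $\w{abXcY}$ and for $\w{aXbYZ}$ then shows that the vanishing of $f$
  on an alternating word is unaffected by changing the first or last
  letter within its color.  So $f\at{aXbY} = 0$ iff $f\at{bXbX} = 0$.
  This condition involves only the middle label $\ell\at{Xb}$, which is
  common to all entries of a matrix $F^{xyz}_r$.  Since that matrix is
  invertible, none of its entries vanishes.  The triangle axiom says
  $f\at{0112} = 1$, and \eqref{eq-P1} for $\w{00012}$ and $\w{01222}$
  gives $f\at{0012} = f\at{0122} = 1$.

  \emph{Given} (i), \emph{the pentagon axiom is equivalent to} (ii)
  \emph{and} (iii).  Equation~\eqref{eq-P1} says $\delta f = 1$ on
  nonalternating words; assume this.  Then $\delta\delta f\at{aXX'bYc} =
  1$ reduces to $\delta f\at{aX'bYc} = \delta f\at{aXbYc}$.  Also
  $f\at{aX'bc} = f\at{aXbc}$ for $\w{X'} \in \w{X}A$.  Dividing
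  \eqref{eq-P2} by $f\at{aXbc} f\at{abYc}$ therefore gives
  \[ [\w{a'} = \w{a}] = \delta f\at{aXbYc} \sum_{\w{X'} \in \w{X}A}
  \frac{f\at{a'X'Yc}}{f\at{aX'Yc}}. \]
  For $\w{a'} = \w{a}$ this is the rest of (ii).  For $\w{a'} \neq
  \w{a}$, use $\delta f\at{a'aX'Yc} = 1$ and then $\delta f\at{a'aX'XY}
  = 1$, noting that a prime may be dropped from a letter which is alone
  in its color:
  \[
  \frac{f\at{a'X'Yc}}{f\at{aX'Yc}}
  = \frac{f\at{a'aYc}}{f\at{a'aXc}}\, f\at{a'aX'Y}
  = \frac{f\at{a'aYc}\, f\at{a'aXY}}{f\at{a'aXc}}\, f\at{a'aX'X}.
  \]
  The last fraction does not involve $\w{X'}$, so \eqref{eq-P2} says
  $\sum_{\w{X'}} f\at{a'aX'X} = 0$.  This is (iii), with $g =
  \ell\at{a'a}$, $m = \ell\at{aX}$, and $h = \ell\at{X'X}$.

  \emph{The remaining axioms follow from} (i) \emph{and the pentagon.}
  The triangle axiom and the invertibility of $1 \times 1$ matrices are
  part of (i).  Let $w,x,y,z$ be all lords or all serfs, and $r \in
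  wxyz$.  Then $u \in wxy$ and $v \in xyz$ are unique, and the pentagon
  is an equation of square matrices
  \[ F^{xyz}_v\, E\, F^{wxy}_u = P, \qquad E =
  \operatorname{diag}(f^{wsz}_{urv})_{s \in xy}, \qquad P_{qp} =
  f^{wxq}_{prv} f^{pyz}_{urq}. \]
  Here $P_{qp} \neq 0$ iff $pq = r$.  So $P$ is invertible, and hence so
  is $F^{wxy}_u$.  For the quadruple $(x,\bar{x},x,\bar{x})$ and $r = 1$
  we get $E F^{x\bar{x}x}_x = (F^{\bar{x}x\bar{x}}_{\bar{x}})^{-1} P$,
  with $E_{11} = P_{11} = 1$ by (i).  The $(1,1)$ entry of this equation
  is rigidity.
\end{proof}

\section{\"Uberderivations}

\begin{conv*}
  Let $B = \F^M$.  For $\mu \in B$ put ${}^g\mu^h(m) =
  \mu(\bar{g}m\bar{h})$ and $\bar{\mu}(m) = \mu(\bar{m})$, omitting a
  superscript equal to $1$.  These operations act on $B$-valued
  functions through their values.  A function of serfs is
  \emph{normalized} if it equals $1$ when some argument does.
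\end{conv*}

\begin{defn}[Liptrap \cite{L}]\label{defn-uber}
  An \emph{\"uberderivation} consists of $\chi,\ups \colon S \times S
  \to B^\times$ and $\tau \in B^\times$, with $\ups$ normalized, such
  that
  \begin{gather*}
    \frac{\ups(g,h)}{\ups^k(g,h)} = \frac{\chi(g,k) \cdot {}^g\chi(h,k)}{\chi(gh,k)},
    \qquad
    \frac{\bar{\chi}(h,g)}{{}^{\bar{g}}\chi^{\bar{h}}(g,h)} =
    \frac{{}^{\bar{g}}\tau^{\bar{h}} \cdot \tau}{{}^{\bar{g}}\tau \cdot \tau^{\bar{h}}},
    \qquad
    \abs{A}\tau\bar{\tau} = 1,
  \end{gather*}
  and $\chi$ is \emph{nondegenerate}: $\sum_{h \in A} \chi(g,h) = 0$ for
  $g \in A \setminus \{1\}$.

  A \emph{gauge transformation} $(\chi,\ups,\tau) \to
  (\tilde{\chi},\tilde{\ups},\tilde{\tau})$ consists of $\theta \colon S
  \times S \to \F^\times$, a normalized $\phi \colon S \to B^\times$,
  and $\vs \in B^\times$, such that
  \[
  \frac{\tilde{\chi}(g,h)}{\chi(g,h)} =
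  \frac{\phi(g) \cdot {}^g\bar{\phi}^h(h) \cdot {}^g\vs^h \cdot \vs}
       {\phi^h(g) \cdot \bar{\phi}^h(h) \cdot {}^g\vs \cdot \vs^h},
  \quad
  \frac{\tilde{\ups}(g,h)}{\ups(g,h)} = \frac{\phi(g) \cdot {}^g\phi(h)}{\phi(gh)\,\theta(g,h)},
  \quad
  \frac{\tilde{\tau}}{\tau} = \frac{\bar{\vs}}{\vs}.
  \]
  The second equation forces $\theta$ to be normalized.
\end{defn}

\begin{rem*}
  In \cite{L} the values of $\theta$ are the $S$-invariant elements of
  $B$, which are the constants by Lemma~\ref{lem-A}.  Also, $\chi|_{A
    \times A}$ is described there as a symmetric bicharacter.  We read
  this as a consequence of the axioms, which give symmetry in the form
  $\bar{\chi}(h,g) = \chi(g,h)$, and not as a further requirement.
\end{rem*}

\begin{defn}\label{defn-Psi}
  For a $3$-cochain $f$ put $\beta(h)(m) =
  f^{m\bar{h},h,\bar{m}}_{m,1,h\bar{m}}$.  Define $\Psi f =
  (\chi,\ups,\tau)$, and $\Psi\xi = (\theta,\phi,\vs)$ for a $2$-cochain
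  $\xi$, by
  \begin{align*}
    \chi(g,h)(m) &= f^{g,\bar{g}m\bar{h},h}_{m\bar{h},m,\bar{g}m}\,
    \frac{\beta(h)(\bar{g}m)}{\beta(h)(m)}, & \theta(g,h) &= \xi^{g,h}_{gh},\\
    \ups(g,h)(m) &= f^{g,h,\bar{h}\bar{g}m}_{gh,m,\bar{g}m}, &
    \phi(g)(m) &= \xi^{g,\bar{g}m}_m,\\
    \tau(m) &= f^{m,\bar{m},m}_{1,m,1}, & \vs(m) &= \xi^{m,\bar{m}}_1.
  \end{align*}
\end{defn}

\begin{mainthm}[Liptrap {\cite[Theorem 4]{L}}]\label{thm-main}
  Write $\mathcal{Y}$ for the category of fusion systems on $L$ and
  $\mathcal{X}$ for that of \"uberderivations, the morphisms being gauge
  transformations under pointwise multiplication.  Then $\Psi$ is an
  equivalence $\mathcal{Y} \to \mathcal{X}$.  Every \"uberderivation
  equals $\Psi f$ for some fusion system $f$, and $f$ may be chosen with
  $\beta = 1$.
\end{mainthm}

\begin{rem*}
  The formula for $\chi$ in \cite{L} lacks the ratio of $\beta$'s.  The
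  ratio is $1$ if there is only one lord, and also on all the systems to
  which the proof in \cite{L} applies $\Psi$, since these have $\beta =
  1$.  By Theorem~\ref{thm-main}, the uncorrected formula defines an
  equivalence, surjective on objects, from the full subcategory where
  $\beta = 1$.  On all of $\mathcal{Y}$ it need not define a functor.
\end{rem*}

\begin{exmp}\label{exmp-Z4}
  Let $L$ be the cyclic group of order $4$ generated by a lord $m$, and
  let $g = m^2$.  Put $\xi^{m,g}_{mg} = \lambda \in \F \setminus
  \{0,1\}$, with all other values of $\xi$ equal to $1$.  Then $\xi$ is
  a gauge transformation from the constant system $1$ to $\delta\xi$,
  and $\Psi\xi = (1,1,1)$.  But without the ratio of $\beta$'s,
  $\chi(g,g)(m)$ would be $1$ for the first system and $\lambda$ for the
  second.
\end{exmp}

\section{Proof of Theorem~\ref{thm-main}}

If $\abs{A} = 0$ in $\F$, both categories are empty, by
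Proposition~\ref{prop-linear}(ii) and Definition~\ref{defn-uber}.  So
assume $\abs{A} \neq 0$.

\begin{conv*}
  We no longer need to compute sums in $\F$, so \emph{we write the group
    $\F^\times$ additively}.  Its element $\abs{A}$ is denoted by $\nu$.
  Let $\eps_n$ be the $\Z$-valued indicator function of alternating
  words of $n+1$ letters.  Proposition~\ref{prop-linear}(ii) now reads
  $\delta f = -\eps_4\nu$.
\end{conv*}

We regard the data of Definition~\ref{defn-uber} as functions of words:
\begin{align*}
  \chi\at{abXY} &= \chi(\ell\at{ab},\ell\at{XY})(\ell\at{aY}), &
  \theta\at{abc} &= \theta(\ell\at{ab},\ell\at{bc}),\\
  \ups\at{abcX} &= \ups(\ell\at{ab},\ell\at{bc})(\ell\at{aX}), &
  \phi\at{abX} &= \phi(\ell\at{ab})(\ell\at{aX}),\\
  \tau\at{aX} &= \tau(\ell\at{aX}), & \vs\at{aX} &= \vs(\ell\at{aX}).
\end{align*}
In each case the labels shown are arbitrary and determine the others.
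Definition~\ref{defn-Psi} becomes
\begin{align*}
  \chi\at{abXY} &= f\at{abXY} + f\at{bXYb} - f\at{aXYa}, & \theta\at{abc} &= \xi\at{abc},\\
  \ups\at{abcX} &= f\at{abcX}, & \phi\at{abX} &= \xi\at{abX},\\
  \tau\at{aX} &= f\at{aXaX}, & \vs\at{aX} &= \xi\at{aXa}.
\end{align*}
In particular $\Psi$ is additive.  Put $\ups_{\w{X}}\at{abc} =
\ups\at{abcX}$ and $\chi_{\w{XY}}\at{ab} = \chi\at{abXY}$.  The three
equations defining an \"uberderivation, evaluated at the lords
$\ell\at{aY}$, $\ell\at{bX}$, $\ell\at{aX}$ respectively, become
\begin{align}
  \ups_{\w{Y}} - \ups_{\w{X}} &= \delta\chi_{\w{XY}}, \label{eq-U1}\\
  \chi\at{XYab} - \chi\at{abXY} &= \tau\at{aY} - \tau\at{bY} - \tau\at{aX} + \tau\at{bX}, \label{eq-U2}\\
  \tau\at{aX} + \tau\at{Xa} &= -\nu. \label{eq-U3}
\end{align}
A gauge transformation $\eta = (\theta,\phi,\vs)$ adds to
$(\chi,\ups,\tau)$ the triple $D\eta$ with components
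\begin{align*}
  \w{abXY} &\mapsto \phi\at{abY} - \phi\at{abX} + \phi\at{XYb} - \phi\at{XYa}\\
  &\qquad + \vs\at{bX} + \vs\at{aY} - \vs\at{bY} - \vs\at{aX},\\
  \w{abcX} &\mapsto \phi\at{bcX} - \phi\at{acX} + \phi\at{abX} - \theta\at{abc},\\
  \w{aX} &\mapsto \vs\at{Xa} - \vs\at{aX}.
\end{align*}

\begin{defn}
  A normalized $3$-cochain is \emph{reduced} if it vanishes on all words
  $\w{aXYa}$ and $\w{abXb}$.
\end{defn}

The first condition says that $\beta$ is trivial.  Since $\w{a}$ may have
either color, a reduced cochain also vanishes on $\w{XabX}$ and
$\w{XYaY}$.

\begin{lem}\label{lem-gauge}
  Every normalized $2$-cochain $\xi$ satisfies $\Psi\delta\xi =
  D\Psi\xi$.  Given a normalized $3$-cochain $f$ and a triple $\eta =
  (\theta,\phi,\vs)$ with $\theta,\phi$ normalized, there is exactly one
  normalized $2$-cochain $\xi$ such that $\Psi\xi = \eta$ and $f -
  \delta\xi$ is reduced.
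\end{lem}

\begin{proof}
  If $\xi$ is normalized and $\Psi\xi = (\theta,\phi,\vs)$, then
  \begin{align*}
    \delta\xi\at{abXY} &= \xi\at{bXY} - \xi\at{aXY} + \phi\at{abY} - \phi\at{abX},\\
    \delta\xi\at{aXYa} &= \phi\at{XYa} - \vs\at{aY} + \vs\at{aX} - \xi\at{aXY},\\
    \delta\xi\at{abXb} &= \vs\at{bX} - \xi\at{aXb} - \phi\at{abX}.
  \end{align*}
  By the first two lines, $\delta\xi\at{abXY} + \delta\xi\at{bXYb} -
  \delta\xi\at{aXYa}$ is the first component of $D\Psi\xi$.  The other
  two components are the expansions of $\delta\xi\at{abcX}$ and
  $\delta\xi\at{aXaX}$.  By the last two lines, $f - \delta\xi$ is
  reduced iff
  \begin{align*}
    \xi\at{aXY} &= \phi\at{XYa} - \vs\at{aY} + \vs\at{aX} - f\at{aXYa},\\
    \xi\at{aXb} &= \vs\at{bX} - \phi\at{abX} - f\at{abXb}.
  \end{align*}
  Together with $\theta$ and $\phi$, these formulas define a unique
  $2$-cochain.  It has $\xi\at{aXX} = 0$ and $\xi\at{aXa} = \vs\at{aX}$,
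  as required.
\end{proof}

\begin{lem}\label{lem-unique}
  Let $f$ be a reduced $3$-cochain with $\delta f = 0$ on nonalternating
  words.  Then $\Psi f$ determines $f$ and satisfies \eqref{eq-U1} and
  \eqref{eq-U2}.
\end{lem}

\begin{proof}
  We have $f\at{abcX} = \ups\at{abcX}$ and $f\at{abXY} = \chi\at{abXY}$.
  Each line below is $\delta f = 0$ on the word at its right, simplified
  using reducedness and earlier lines.
  \begin{align*}
    f\at{abcd} &= -\delta\ups_{\w{X}}\at{abcd} && \at{abcdX}\\
    f\at{abXc} &= -\ups\at{abcX} && \at{abcXc}\\
    f\at{Xabc} &= -\ups\at{abcX} && \at{XabcX}\\
    f\at{aXYb} &= \chi\at{abXY} && \at{abXYb}\\
    f\at{aXbX} &= \tau\at{bX} && \at{abXbX}\\
    f\at{aXbc} &= \ups\at{abcX} + \tau\at{bX} - \tau\at{cX} && \at{aXbcX}\\
    f\at{aXbY} &= -\chi\at{abXY} + \tau\at{bY} && \at{aXYbY}
  \end{align*}
  This covers every color pattern.  Finally, $\delta f\at{abcXY} = 0$ is
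  \eqref{eq-U1}, and $\delta f\at{aXYab} = 0$ is \eqref{eq-U2} by the
  fourth and sixth lines.
\end{proof}

Up to terms in $\tau$, this table says to sort the word by color and
multiply by the sign of the permutation.  That observation gives the
converse.

\begin{lem}\label{lem-exist}
  Every \"uberderivation equals $\Psi f$ for a reduced $3$-cochain $f$
  with $\delta f = -\eps_4\nu$.
\end{lem}

\begin{proof}
  Let $(\chi,\ups,\tau)$ be an \"uberderivation.  By \eqref{eq-U1},
  $\alpha\at{abcd} = -\delta\ups_{\w{X}}\at{abcd}$ does not depend on
  $\w{X}$, and so depends only on the labels of $\w{abcd}$.  It is a
  normalized cocycle on the letters of each color.  Also $\chi\at{aaXY}
  = 0$ by \eqref{eq-U1}, and then $\chi\at{abXX} = 0$ by \eqref{eq-U2}.
  Extend $\tau$ by $\tau\at{ab} = 0$.

  Call a function of words \emph{skew} if it changes sign whenever two
  neighbors of different colors are exchanged.  Call a word
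  \emph{sorted} if its white letters precede its black letters.  Any
  function on sorted words extends uniquely to a skew function, the sign
  being the parity of the number of black-before-white pairs.  The
  extension of a normalized function is normalized.  Moreover, \emph{the
    coboundary of a skew function is skew}: under an exchange, the two
  terms omitting one of the exchanged letters trade places, and hence
  signs, while every other term changes sign by skewness.

  For the rest of the proof $\w{a},\w{b},\w{c},\w{d}$ are white.  Define
  skew functions $\Omega$ and $\kappa$ as follows.  Let $\Omega =
  \alpha$ on words of one color, and
  \begin{align*}
    \Omega\at{abcX} &= \ups\at{abcX}, & \Omega\at{abXY} &= \chi\at{abXY},\\
    \Omega\at{aXYZ} &= -\ups\at{XYZa}, & \kappa\at{abX} &= \tau\at{aX} - \tau\at{bX},
  \end{align*}
  with $\kappa = 0$ on the other sorted words of three letters.  A star
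  will denote the function defined in the same way with white and black
  interchanged.  We claim
  \begin{equation}\label{eq-three}
    \Omega^* - \Omega = \delta\kappa = -\delta\kappa^*, \qquad
    \delta\Omega = \delta\Omega^* = 0, \qquad
    \kappa + \kappa^* + \delta\tau = -\eps_2\nu.
  \end{equation}
  By skewness, $\Omega^* - \Omega = \delta\kappa$ need only be checked
  on sorted words.  On $\w{abXY}$ it is \eqref{eq-U2}, and on the others
  both sides vanish.  Interchanging the colors gives the formula for
  $\delta\kappa^*$.

  Next, $\delta\Omega$ vanishes on all-white words and on $\w{abcdX}$ by
  the definition of $\alpha$, and on $\w{abcXY}$ by \eqref{eq-U1}.
  Being skew, it vanishes on all words with a white majority.  Likewise
  $\delta\Omega^*$ vanishes on all words with a black majority.  But
  $\delta\Omega = \delta\Omega^*$ by the first identity, so both are
  zero.

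  The last identity is symmetric in the colors, so it suffices to take
  words with a white majority, where $\kappa^* = 0$.  By \eqref{eq-U3},
  $\kappa + \delta\tau$ is $0$ on $\w{abc}$, $\w{abX}$, $\w{Xab}$ and
  $-\nu$ on $\w{aXb}$.  This proves \eqref{eq-three}.

  Recall the cup product of a $\Z$-valued function $e$ with a function
  $c$, and its Leibniz rule:
  \begin{gather*}
    (e \cup c)(t_0 \cdots t_n) = e(t_0 \cdots t_i)\, c(t_i \cdots t_n),\\
    \delta(e \cup c) = \delta e \cup c + (-1)^i e \cup \delta c.
  \end{gather*}
  Let $e_n$ be the indicator function of alternating words of $n+1$
  letters that begin with a white letter.  Then $\delta e_0^* = -\delta
  e_0 = e_1 - e_1^*$ and $\delta e_1 = \delta e_1^* = \eps_2$, whence
  $\delta\eps_2 = 0$.  Put
  \[ f = (e_0 \cup \Omega + e_0^* \cup \Omega^*) + (e_1 \cup \kappa +
  e_1^* \cup \kappa^*) + \eps_2 \cup \tau. \]
  Each term is normalized and depends only on the labels and colors of a
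  word.  The labels determine the colors up to interchange, under which
  the sum is symmetric.  So $f$ is a normalized $3$-cochain.  By
  \eqref{eq-three},
  \begin{align*}
    \delta(e_0 \cup \Omega + e_0^* \cup \Omega^*) &= (e_1 - e_1^*) \cup (\Omega^* - \Omega),\\
    \delta(e_1 \cup \kappa + e_1^* \cup \kappa^*) &= \eps_2 \cup (\kappa + \kappa^*) - (e_1 - e_1^*) \cup (\Omega^* - \Omega),\\
    \delta(\eps_2 \cup \tau) &= \eps_2 \cup \delta\tau.
  \end{align*}
  Adding these gives
  \[ \delta f = \eps_2 \cup (\kappa + \kappa^* + \delta\tau) = -(\eps_2
  \cup \eps_2)\nu = -\eps_4\nu. \]
  Finally, $f$ agrees with $\Omega$ on $\w{abcX}$, $\w{abXY}$,
  $\w{aXYa}$, $\w{abXb}$, where its values are $\ups\at{abcX}$,
  $\chi\at{abXY}$, $0$, $0$; and $f\at{aXaX} = \tau\at{aX}$.  Thus $f$
  is reduced and $\Psi f = (\chi,\ups,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
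  For $g,h \in A$, Definition~\ref{defn-Psi} gives $\chi(g,h)(m) =
  f^{gmh}_{mmm}$.  So by Proposition~\ref{prop-linear}, fusion systems
  are exactly the normalized $3$-cochains with $\delta f = -\eps_4\nu$
  whose $\chi$ is nondegenerate.

  Let $f$ be a fusion system.  By Lemma~\ref{lem-gauge} with $\eta = 0$,
  some reduced cochain has the same coboundary as $f$ and the same image
  under $\Psi$.  Hence $\Psi f$ satisfies \eqref{eq-U1} and
  \eqref{eq-U2} by Lemma~\ref{lem-unique}, while \eqref{eq-U3} is
  $\delta f\at{aXaXa} = -\nu$.  Thus $\Psi f$ is an \"uberderivation.
  Since $\Psi$ is additive and $\Psi\delta\xi = D\Psi\xi$, it is a
  functor $\mathcal{Y} \to \mathcal{X}$.  By Lemma~\ref{lem-exist},
  every object of $\mathcal{X}$ is the image of a fusion system with
  trivial $\beta$.

  Let $f,\tilde{f}$ be fusion systems and $\eta \colon \Psi f \to
  \Psi\tilde{f}$ a gauge transformation.  By Lemma~\ref{lem-gauge},
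  exactly one normalized $\xi$ with $\Psi\xi = \eta$ makes $\tilde{f} -
  f - \delta\xi$ reduced.  This reduced cochain is a cocycle, and its
  image under $\Psi$ is $\Psi\tilde{f} - \Psi f - D\eta = 0$.  It
  therefore vanishes by Lemma~\ref{lem-unique}.  So $\eta$ lifts to
  exactly one gauge transformation $f \to \tilde{f}$, and $\Psi$ is
  fully faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in
  Mathematics 87, Springer, 1982.

\bibitem{DW} R.~Dijkgraaf and E.~Witten, \emph{Topological gauge theories
    and group cohomology}, Comm. Math. Phys. \textbf{129} (1990),
  393--429.

\bibitem{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Fusion
    categories and homotopy theory}, with an appendix by E.~Meir,
  Quantum Topol. \textbf{1} (2010), 209--273, arXiv:0909.3140.

\bibitem{GLM} C.~Galindo, S.~Lentner, and S.~M\"oller, \emph{Modular
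    $\Z_2$-crossed Tambara-Yamagami-like categories for even groups},
  arXiv:2411.12251.

\bibitem{L} J.~Liptrap, \emph{Generalized Tambara-Yamagami categories},
  arXiv:1002.3166.

\bibitem{TY} D.~Tambara and S.~Yamagami, \emph{Tensor categories with
    fusion rules of self-duality for finite abelian groups}, J. Algebra
  \textbf{209} (1998), 692--707.

\bibitem{TV} V.~G. Turaev and O.~Ya. Viro, \emph{State sum invariants of
    $3$-manifolds and quantum $6j$-symbols}, Topology \textbf{31}
  (1992), 865--902.

\bibitem{VV} L.~Vainerman and J.-M. Vallin, \emph{On
    $\Z/2\Z$-extensions of pointed fusion categories}, arXiv:1210.1732.

\bibitem{Y} S.~Yamagami, \emph{Polygonal presentations of semisimple
    tensor categories}, J. Math. Soc. Japan \textbf{54} (2002), 61--88.

\end{thebibliography}
\end{document}
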